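# The Bernstein–von Mises theorem for the Hurst index under arbitrary sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact posterior of the Hurst index of a fractional Brownian motion observed at arbitrary times, with known or unknown scale. We determine the order of the Fisher information for every sampling design and prove posterior contraction at the corresponding rate. We give a necessary and sufficient condition on the design for the posterior to be asymptotically Gaussian, together with a rate in total variation. For known scale and designs in $[0,1]$, we find the sharp constant in this rate. The main tool is a factorisation of the covariance matrix whose bounds do not depend on the design.

## 1. Introduction

### Previous results

Päivärinta and Piiroinen [PP] consider fractional Brownian motion with known scale, observed at the times $j/n$, with a flat prior on the Hurst index. Their main theorem states that the posterior is almost surely asymptotically normal, on the scale $1/(\sqrt n\log n)$, around a centre within $O((\log n)^{-2})$ of the true value $H$.

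The strongest related results I know are the following.

* **Equispaced data, likelihood.** The exact maximum likelihood estimator is asymptotically normal [Da, LRR]. Brouste and Fukasawa [BF], following Kawai [Ka], prove local asymptotic normality at high frequency. On the grid $j/n$, the efficient rates are $\sqrt n\log n$ for known scale and $\sqrt n$ for unknown scale. Chong and Mies [CM] treat general stationary Gaussian arrays.
* **Equispaced data, posterior.** Philippe and Rousseau [PR] expand the posterior around its normal approximation for stationary long-memory series. Kruijer and Rousseau [KR] prove a semiparametric Bernstein–von Mises theorem.
* **Irregular data in a bounded domain.** Quadratic variations give consistent estimators under conditions on the design [Be, Lo]. For the related Whittle–Matérn model, Korte-Stapff, Karvonen and Moulines [KKM] prove consistency of the maximum likelihood estimator of smoothness for quasi-uniform designs. They note that existing results on smoothness estimation all require some uniformity, although any sequence of sites should suffice.

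For fractional Brownian motion, we remove all assumptions on the design and determine exactly when the Bernstein–von Mises theorem holds.

### Setting

A *design* is any finite set of real numbers $t_0<\dots<t_n$. Put $\Delta_j=t_j-t_{j-1}$, and let $Z^H$ be standard fractional Brownian motion. We observe
$$X_j=\sigma\Delta_j^{-1/2}\big(Z^H_{t_j}-Z^H_{t_{j-1}}\big),\qquad X\sim\mathcal N(0,\sigma^2\Sigma(H)).$$
There are two models.

* **Model K.** The scale $\sigma=1$ is known. Put $d_j=\log\Delta_j$ and
$$\ell(h)=-\tfrac12\log\det\Sigma(h)-\tfrac12X^\top\Sigma(h)^{-1}X.$$
* **Model U.** The scale is unknown and is integrated against $d\sigma/\sigma$. Put $d_j=\log\Delta_j-\frac1n\sum_k\log\Delta_k$ and
$$\ell(h)=-\tfrac12\log\det\Sigma(h)-\tfrac n2\log\big(X^\top\Sigma(h)^{-1}X\big).$$
Up to a constant, this is also the profile log-likelihood.

The prior density $\varpi$ is bounded, positive and locally Lipschitz on the whole of $(0,1)$. The posterior is $\Pi(dh)\propto e^{\ell(h)}\varpi(h)\,dh$.

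Let $B=\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$, and let $B_0$ be its trace-free part. In Model K, $I(h)=\frac12\|B\|_F^2$ is the Fisher information. In Model U, $I(h)=\frac12\|B_0\|_F^2$ is the efficient Fisher information.

Let $\hat H$ maximise $\ell$ on $[1/n,1-1/n]$, and put $\hat J=-\ell''(\hat H)$. Define
$$V=d_{TV}\big(\Pi,\mathcal N(\hat H,1/\hat J)\big),\qquad D=\inf_{\mu\in\mathbb R,\ s>0}d_{TV}\big(\Pi,\mathcal N(\mu,s^2)\big).$$
Here $d_{TV}$ is half the $L^1$ distance, and $V=1$ if $\hat J\le0$.

The design enters the results through
$$S_p=\sum_{j=1}^n(1+|d_j|)^p,\qquad \nu=S_2^{1/2},\qquad \Lambda=S_3/\nu^3.$$
Note that $\nu^{-1}\le n^{-1/2}\le\Lambda\le1$, and that $S_p/\nu^p\le\Lambda^{p/3}$ for $p\ge3$.

Fix a compact interval $\Theta\subset(0,1)$ containing $H$. The constants $c,C,n_0$ and those in $O(\cdot)$ may depend on $\Theta$, on $\varpi$ and on fixed exponents. **They never depend on the design.** We assume $n\ge n_0$. In a *sequence of designs*, the $n$-th design has $n$ gaps; the designs need not be nested.

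### Results

**Theorem 1 (information and contraction).** In both models, for every design,
$$I(H)=2\sum_jd_j^2+O(S_1),\qquad c\nu^2\le I(H)\le C\nu^2,$$
and
$$\mathbb P\big(\nu|\hat H-H|\ge r\big)\le Ce^{-cr}+Ce^{-c\nu^{1/3}}\qquad(r\ge1).$$
Along every sequence of designs, $\nu|\hat H-H|=O(\log n)$ almost surely, and $\Pi(\nu|h-H|>r_n)\to0$ in probability whenever $r_n\to\infty$.

**Theorem 2 (Bernstein–von Mises).** The following hold in both models.

(a) For every design, $\mathbb EV\le C\Lambda$. For all $\varepsilon,q>0$, we have $\mathbb P(V>\Lambda^{1-\varepsilon})\le C_{\varepsilon,q}\Lambda^q$. In particular, $V\to0$ almost surely along any sequence with $\sum_n\Lambda_n^q<\infty$ for some $q$.

(b) Along any sequence of designs, each of the statements "$V\to0$ in probability" and "$D\to0$ in probability" is equivalent to
$$\max_jd_j^2=o\Big(n+\sum_jd_j^2\Big).\tag{L}$$

(c) Under (L), $\hat J/I(H)\to1$ in probability and $\sqrt{I(H)}(\hat H-H)\Rightarrow\mathcal N(0,1)$. The same limit holds with the posterior mean in place of $\hat H$. Equal-tailed credible intervals have asymptotically exact coverage.

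**Theorem 3 (sharp constants).** In Model K, for every design in $[0,1]$,
$$\mathbb EV=\frac{\Lambda}{3\sqrt\pi}(1+O(\epsilon)),\qquad \mathbb ED=\frac{\Lambda\log2}{3\sqrt\pi}(1+O(\epsilon)),\qquad \epsilon=\Lambda^{1/4}+\frac1{\log n}.$$
For $t_j=j/n$, almost surely,
$$\sqrt n\,V\to\frac1{3\sqrt\pi},\qquad \sqrt n\,D\to\frac{\log2}{3\sqrt\pi},\qquad \hat J\sim2n\log^2n,\qquad \hat H-H=O(n^{-1/2}).$$

To my knowledge, the results for arbitrary designs, the criterion (L) and the sharp constants for this model are new.

**Examples.** With $m=\max_j(1+|d_j|)/\nu$, we have $m^3\le\Lambda\le m$. Thus (L) is equivalent to $\Lambda\to0$.

1. For designs in $[0,1]$ with $\min_j\Delta_j\ge e^{-n^a}$, where $a<1/2$, we have $V\to0$ almost surely, however clustered the points are.
2. For $t_j=2^{j-n}$, the posterior contracts at rate $n^{-3/2}$, and $\mathbb EV=O(n^{-1/2})$.
3. Add the single point $e^{-b_n}\le1/(2n)$ to the grid $j/n$. In Model K, the posterior is asymptotically Gaussian if and only if $b_n=o(\sqrt n\log n)$. In Model U, the condition is $b_n=o(\sqrt n)$.

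**Relation to [PP].** The centre constructed in [PP, §7] is deterministic and has a bias term of order $(\log n)^{-2}$. By Theorem 2, no deterministic centre can give a standard normal limit, because $\hat H$ fluctuates on the scale of the posterior. By Theorem 3, there is no bias of that order. The discrepancy arises because [PP] drops the determinant and replaces the quadratic form by its limit inside the exponential. Our results therefore also correct the centring. We use no result of [PP].

### Conventions and standard facts

In Model U, multiplying $\Sigma(h)$ by a smooth positive scalar function of $h$ changes neither $\ell$ nor $I$. Multiplying $X$ by a scalar changes $\ell$ only by a constant. By self-similarity, we may therefore rescale time so that $\sum_j\log\Delta_j=0$, and take the true scale to be $1$. **From now on, $d_j=\log\Delta_j$ in both models.**

Fix $\delta>0$ such that the closed $\delta$-neighbourhood $\Theta'$ of $\Theta$ lies in $(0,1)$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for operator and $L^2(\mathbb R)$ norms. We use four standard facts.

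**(F1)** Put $\kappa(h)=\Gamma(2h+1)\sin\pi h$. For real step functions $f$,
$$\operatorname{Var}\int f\,dZ^h=\frac{\kappa(h)}{2\pi}\int|\hat f(\lambda)|^2|\lambda|^{1-2h}\,d\lambda.$$
Also, $Z^h_t$ is the Wiener integral of the kernel $\kappa(h)^{1/2}\Gamma(h+\frac12)^{-1}\big((t-x)_+^{h-1/2}-(-x)_+^{h-1/2}\big)$ [MvN].

**(F2)** Let $0<s<1/2$ and $[f]_E^2=\iint_{E\times E}|f(x)-f(y)|^2|x-y|^{-1-2s}\,dx\,dy$. For $f\in H^s(\mathbb R)$, $t\in\mathbb R$ and a bounded interval $E$,
$$\int_{\mathbb R}\frac{|f|^2}{|x-t|^{2s}}\le C_s[f]_{\mathbb R}^2,\qquad \int_E\frac{|f-f_E|^2}{\operatorname{dist}(x,\partial E)^{2s}}\le C_s[f]_E^2,$$
where $f_E$ is the average over $E$. These are fractional Hardy inequalities. The second follows from [Gr, Theorem 1.4.4.4] on $(0,1)$, the bound $\int_0^1|f-f_{(0,1)}|^2\le[f]^2_{(0,1)}$, and scaling.

**(F3)** If $\xi$ is a polynomial of degree at most two in Gaussian variables, then $\mathbb P(|\xi|>r\|\xi\|_{L^2})\le C_qr^{-q}$ for all $r,q>0$. This follows from hypercontractivity [Ja, Chapter 5].

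**(F4)** On positive definite matrices,
$$\mathsf d(\Sigma_1,\Sigma_2)=\tfrac12\big\|\log(\Sigma_1^{-1/2}\Sigma_2\Sigma_1^{-1/2})\big\|_F$$
is a metric invariant under congruence [Bh2, Chapter 6]. By Cauchy interlacing, it does not increase when both quadratic forms are restricted to a subspace. Weyl's majorisation of eigenvalues by singular values [Bh1, Chapter II] gives, for invertible real $F_1,F_2$,
$$\mathsf d(F_1F_1^\top,F_2F_2^\top)^2\ge\sum_k\log^2|\lambda_k(F_1^{-1}F_2)|.\tag{1}$$

## 2. Factorisation of the covariance

Let $T$ be the Fourier multiplier $\log|\lambda|$ on $L^2(\mathbb R)$. Put $\|f\|_s=\|e^{sT}f\|$, and let $\mathcal D$ be the set of $f$ with $\|f\|_s<\infty$ for all $|s|<1/2$. This set contains the step functions, and $T\mathcal D\subset\mathcal D$.

Define the isometry $\iota:\mathbb C^n\to L^2$ by $\iota v=\sum_jv_j\Delta_j^{-1/2}1_{(t_{j-1},t_j]}$. The projection $P=\iota\iota^*$ averages over each gap and gives zero outside $[t_0,t_n]$. By (F1),
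$$v^*\Sigma(h)v=\kappa(h)\|\iota v\|_{1/2-h}^2.\tag{2}$$

**Lemma 4.** The operators $P(z)=e^{zT}Pe^{-zT}$ extend to a holomorphic family of bounded operators on the strip $|\operatorname{Re}z|<1/2$. On compact subsets, $\|P(z)\|+\|P'(z)\|\le C$ uniformly in the design.

*Proof.* Let $0<s<1/2$. Then $[f]_{\mathbb R}$ is a constant multiple of $\|f\|_s$. Take $f\in\mathcal D$ and put $g=f-Pf$. The design cuts $\mathbb R$ into $n+2$ cells. Let $e(x)$ be the distance from $x$ to the design.

If $x,y$ lie in the same cell, then $g(x)-g(y)=f(x)-f(y)$. Otherwise $|x-y|\ge\max(e(x),e(y))$. Hence
$$[g]_{\mathbb R}^2\le[f]_{\mathbb R}^2+\frac4s\int|g(x)|^2e(x)^{-2s}\,dx\le C_s[f]_{\mathbb R}^2.$$
The last step applies (F2) to each bounded cell and to the two half-lines. Thus $\|Pf\|_s\le C_s\|f\|_s$. Since $P$ is self-adjoint, duality gives the same bound for $-s$.

Now let $f_1,f_2$ have Fourier transforms with compact support in $\mathbb R\setminus\{0\}$. The function $z\mapsto\langle Pe^{-zT}f_1,e^{\bar zT}f_2\rangle$ is entire and bounded on vertical strips. Its modulus is at most $C_s\|f_1\|\|f_2\|$ on $\operatorname{Re}z=\pm s$, and hence between these lines by the three-lines theorem. Density gives the holomorphic family, and Cauchy's estimate bounds $P'$. ∎

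Bounding a commutator by differentiating such a family is an idea of Coifman, Rochberg and Weiss [CRW].

Let $A=-\iota^*T\iota$. This is a real symmetric matrix that does not depend on $h$.

**Proposition 5.** For every design, with any $n\ge1$,
$$\Sigma(h)=e^{(h-1/2)A}R(h)e^{(h-1/2)A},\tag{3}$$
where $R(h)$ is positive definite and has the following property. For each compact interval $\Theta_1\subset(0,1)$, the matrix $R(h,\zeta)=e^{\zeta A}R(h)e^{-\zeta A}$ and its inverse are holomorphic and bounded by $C$ on a complex neighbourhood of $\Theta_1\times\{0\}$. The neighbourhood and $C$ depend only on $\Theta_1$.

*Proof.* By frequency truncation, $P(z)e^{zT}f=e^{zT}Pf$ for all $f\in\mathcal D$. In particular, $P(z)e^{zT}\iota=e^{zT}\iota$. Differentiating gives
$$P'(z)e^{zT}\iota=e^{zT}(T\iota-PT\iota)=e^{zT}(T\iota+\iota A).$$
So $M(z)=e^{zT}\iota e^{zA}$ solves
$$M'(z)=P'(z)M(z),\qquad M(0)=\iota.$$
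Apply Gronwall's inequality in both directions along the segment from $0$ to $z$. By Lemma 4,
$$c|v|\le\|M(z)v\|\le C|v|$$
on compact subsets of the strip.

Put $s=1/2-h$. By (2), identity (3) holds with $R(h)=\kappa(h)M(s)^*M(s)$. Hence $c\le R(h)\le C$ on $\Theta_1$.

The matrix $G(z,z')=M(\bar z)^*M(z')$ is holomorphic and locally bounded, uniformly in the design. Moreover, $e^{-zA}G(z,z')e^{-z'A}$ depends only on $z+z'$. Therefore
$$R(h,\zeta)=\kappa(h)G(s+\zeta,s-\zeta),$$
which gives the bounded extension. Cauchy's estimate and a Neumann series bound the inverse on a smaller fixed neighbourhood. ∎

Let $a_1,\dots,a_n$ be the eigenvalues of $A$, and put $w_k=1+|a_k|$. The next lemma compares them with the log-gaps $d=(d_j)$.

**Lemma 6.** For each integer $p\ge1$,
$$\sum_k w_k^p\asymp S_p,\qquad \sum_k a_k^p=\sum_j d_j^p+O(S_{p-1}),\qquad \sum_k|a_k|^p=\sum_j|d_j|^p+O(S_{p-1}).$$
For real $\tau,u$, we also have $\|\tau\,\mathrm{Id}+uA\|_F\ge|\tau\mathbf 1+ud|-C|u|\sqrt n$.

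*Proof.* Take an orthonormal eigenbasis of $A$, and let $p_{jk}$ be the squared $j$-th coordinate of the $k$-th eigenvector. The matrix $(p_{jk})$ is doubly stochastic. For $h\in\{1/4,3/4\}$, (3) gives
$$e^{(2h-1)d_j}=\Sigma(h)_{jj}\ge c\sum_kp_{jk}e^{(2h-1)a_k}.$$
Hence $\sum_kp_{jk}e^{|a_k-d_j|/2}\le C$ for every $j$.

The ratio $w_k/(1+|d_j|)$ lies between $(1+|a_k-d_j|)^{-1}$ and $1+|a_k-d_j|$. Summing against $p_{jk}$ gives the first claim, with Jensen's inequality for the lower bound. The next two claims follow in the same way from
$$|a^p-b^p|\le p(1+|b|)^{p-1}(1+|a-b|)^p.$$
The last claim is Minkowski's inequality for the weights $p_{jk}$. ∎

## 3. The likelihood near the true value

Throughout, write
$$h=H+u=H+z/\nu,\qquad \psi(z)=\ell(h)-\ell(H),\qquad L=e^\psi.$$

In Model U, for the definitions in this section, multiply $\Sigma(h)$ and $R(h)$ by $k(h)=(\det\Sigma(h))^{-1/n}$, and multiply $X$ by $k(H)^{1/2}$. This leaves $\psi$ unchanged and replaces $B$ by $B_0$. It also preserves the bounds of Proposition 5. Indeed, $\operatorname{tr}A=O(n)$ by Lemma 6, so $\log k$ is bounded for real $h$ in compact sets. Its derivative $-(2\operatorname{tr}A+\operatorname{tr}R^{-1}R')/n$ is bounded on the complex neighbourhood.

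In both models, put $Y=e^{-(H-1/2)A}X\sim\mathcal N(0,R(H))$. Let $Y_k$ be its coordinates in the eigenbasis of $A$; their variances lie in $[c,C]$. Put
$$N(h)=R(h)^{-1},\qquad Q(u)=\langle e^{-uA}Y,\,N(H+u)e^{-uA}Y\rangle.$$
The Gaussian log-likelihood ratio is
$$g(z)=-u\operatorname{tr}A-\tfrac12\log\frac{\det R(H+u)}{\det R(H)}-\tfrac12\big(Q(u)-Q(0)\big).$$
In Model K, $\psi=g$. In Model U,
$$\psi=\Phi(g),\qquad \Phi(x)=-\tfrac n2\log\big(1-2x/Q(0)\big),\qquad Q(0)\sim\chi^2_n.\tag{4}$$
In both models, $\mathbb Eg'(0)=0$ and
$$\alpha:=I(H)/\nu^2=\operatorname{Var}g'(0)=-\mathbb Eg''(0).$$

Let $\Omega_p=n+\sum_kw_k^pY_k^2$. By Lemma 6, $\|\Omega_p\|_{L^2}\le CS_p$.

**Lemma 7.** For $2\le k\le5$ and $0\le p\le k$,
$$\sup_{|z|\le\Lambda^{-1/20}}|g^{(k)}(z)|\le C\nu^{-k}\Omega_k,\tag{5}$$
$$\nu^kg^{(k)}(0)=-\tfrac12(-2)^k\langle A^pY,N(H)A^{k-p}Y\rangle+O(\Omega_{k-1}),\tag{6}$$
$$\operatorname{Var}g^{(k)}(0)\le CS_{2k}/\nu^{2k}.\tag{7}$$
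Moreover, $g'(0)$ is a centred quadratic form in a standard Gaussian vector, and its matrix has operator norm at most $C\Lambda^{1/3}$.

*Proof.* Let $F$ be one of the matrices $N^{(m)}(h)$ with $0\le m\le5$, or the commutator $[A,N(h)]$, where $h\in\Theta'$. Each is a derivative of $R(h,\zeta)^{-1}$ at $\zeta=0$. By Proposition 5 and Cauchy's estimate, $\|e^{\pm cA}Fe^{\mp cA}\|\le C$.

For $a\in\mathbb Z$, let $E_a$ be the spectral projection of $A$ for $[a,a+1)$. The preceding bound gives $\|E_aFE_b\|\le Ce^{-c|a-b|}$. Put $W=\mathrm{Id}+|A|$. The blocks of $W^\theta FW^{-\theta}$ then have norm at most $C(1+|a-b|)^{|\theta|}e^{-c|a-b|}$. By Schur's test,
$$\|W^\theta FW^{-\theta}\|\le C_\theta\qquad(\theta\in\mathbb R).$$
Taking $\theta=(p-q)/2$ and $\theta=p$, respectively, gives
$$|\langle A^py,FA^qy\rangle|\le C\sum_jw_j^{p+q}y_j^2,\qquad \|A^pFA^q\|_F\le C\|W^{p+q}\|_F.\tag{8}$$

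The derivatives of $\log\det R$ are $O(n)$. Hence $\nu^kg^{(k)}=-\frac12Q^{(k)}+O(n)$ for $k\ge2$. With $y=e^{-uA}Y$, Leibniz's rule gives
$$Q^{(k)}(u)=\sum_{p+q+m=k}\frac{k!\,(-1)^{p+q}}{p!\,q!\,m!}\,\langle A^py,N^{(m)}(H+u)A^qy\rangle.$$

Lemma 6 gives $\|W\|\le C\nu\Lambda^{1/3}$. So on the range in (5) we have $\|uA\|\le C$, and also $|u|\le\nu^{-19/20}\le\delta$. The first bound in (8) now proves (5).

At $u=0$, the terms with $m\ge1$ are $O(\Omega_{k-1})$. In the remaining terms, moving one factor $A$ across $N$ produces a commutator term, which is also $O(\Omega_{k-1})$. This proves (6).

The second bound in (8) and $\|R(H)\|\le C$ prove (7). Finally, the matrix of $g'(0)$ has norm at most $C\|W\|/\nu$. ∎

We record two consequences. First, $\mathbb E\langle Y,N(H)A^kY\rangle=\operatorname{tr}A^k$. So (6) and Lemma 6 give
$$I(H)=2\sum_jd_j^2+O(S_1)\le C\nu^2,\qquad \nu^3\,\mathbb Eg'''(0)=4\sum_jd_j^3+O(S_2).\tag{9}$$

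Second, along every sequence of designs, (4), (5) and $\alpha\le C$ give
$$\|g\|_{C^5[-1,1]}=O_P(1),\qquad \|\psi-g\|_{C^5[-1,1]}=o_P(1).\tag{10}$$

## 4. Separation of different Hurst indices

In Sections 4 and 5, $\Sigma$ and $R$ do not carry the factor $k(h)$.

**Proposition 8.** Let $h=H+u\in(0,1)$ and $\sigma>0$. Put
$$\tau=\log\sigma+\tfrac12\log\frac{1-h}{1-H},\qquad x=\tau\mathbf 1+ud.$$
Then, for $n\ge n_0$,
$$\mathsf d:=\mathsf d\big(\Sigma(H),\sigma^2\Sigma(h)\big)\ge c\big(|x|+|u|\sqrt n\big).$$

*Proof.* We first prove a weaker bound for every design with $n\ge2$:
$$\mathsf d\ge|x|/3-C_0|u|\sqrt n.\tag{11}$$
We then apply it to a coarser design.

*Step 1: (11) for $|u|\le\delta$.* By (3), congruence invariance and the triangle inequality,
$$\mathsf d\ge\mathsf d\big(R(H),\sigma^2e^{uA}R(H)e^{uA}\big)-\mathsf d\big(R(H),R(H+u)\big).$$
The last term is at most $C|u|\sqrt n$ by Proposition 5. Apply (1) with $F_1=R(H)^{1/2}$ and $F_2=\sigma e^{uA}F_1$. It shows that the first term is at least $\|(\log\sigma)\mathrm{Id}+uA\|_F$. Lemma 6 and $|\tau-\log\sigma|\le C|u|$ now give (11).

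*Step 2: (11) for $|u|>\delta$.* Let $v_j(h)$ be the conditional variance of $X_j$ given $X_1,\dots,X_{j-1}$ under covariance $\Sigma(h)$. We claim that, for $j\ge2$ and all $h\in(0,1)$,
$$c(1-h)\le v_j(h)\Delta_j^{1-2h}\le10(1-h)\big(1+|d_j-d_{j-1}|\big).\tag{12}$$

For the lower bound, condition on the driving Wiener process up to time $t_{j-1}$ in (F1). This gives the lower bound $\kappa(h)/(2h\,\Gamma(h+\frac12)^2)\ge c(1-h)$.

The upper bound is trivial for $h\le1/2$. For $h>1/2$, the covariance of two increments is the integral of $h(2h-1)|s-t|^{2h-2}$ over the two intervals. Adjacent increments of lengths $a,b$ therefore have correlation
$$\varrho\ge h(2h-1)\Big(\frac{ab}{(a+b)^2}\Big)^{1-h}.$$
Hence $1-\varrho^2\le2(1-\varrho)\le2(1-h)\big(3+\log4+|\log(a/b)|\big)$. This proves (12).

Apply (1) to the Cholesky factors of $\Sigma(H)$ and $\sigma^2\Sigma(h)$. The eigenvalues of $F_1^{-1}F_2$ are $\sigma(v_j(h)/v_j(H))^{1/2}$. For $j\ge2$, (12) shows that the logarithm of the $j$-th eigenvalue differs from $x_j$ by at most
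$$C+\log\big(1+|d_j-d_{j-1}|\big)\le C'+|x_j-x_{j-1}|/8.$$
Here we used $|u|>\delta$. Thus
$$\mathsf d\ge|(x_2,\dots,x_n)|-|x|/4-C\sqrt n.$$
By time reversal, the same holds with $(x_1,\dots,x_{n-1})$. One of these two vectors has norm at least $|x|/\sqrt2$. This gives (11).

*Step 3: coarsening.* If $|x|\ge6C_0|u|\sqrt n$, then (11) gives $\mathsf d\ge|x|/6$, which suffices. So assume $|x|<6C_0|u|\sqrt n$.

Fix an integer $k$ with $\log k\ge12C_0+3$. Let $n\ge2k$ and $m=\lfloor n/k\rfloor\ge n/(2k)$. Consider the subdesign $t_0,t_k,\dots,t_{mk}$, and let $x'\in\mathbb R^m$ be its vector $x$. Let $\bar x\in\mathbb R^m$ consist of the averages of $x$ over the corresponding blocks. Then
$$|\bar x|\le|x|/\sqrt k\le9C_0|u|\sqrt m.$$
By the arithmetic–geometric mean inequality, the log-length of a block exceeds the average of its log-gaps by at least $\log k$. Hence $|x'-\bar x|\ge|u|\sqrt m\log k$.

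Passing to a subdesign does not increase $\mathsf d$, by (F4). Applying (11) to the subdesign gives
$$\mathsf d\ge\Big(\frac{\log k-9C_0}{3}-C_0\Big)|u|\sqrt m\ge|u|\sqrt{n/(2k)}.$$
Since $|x|<6C_0|u|\sqrt n$, this completes the proof. ∎

Take $\log\sigma=\beta u$ in Proposition 8, divide by $|u|$ and let $u\to0$. We obtain
$$\|\beta\,\mathrm{Id}+B/2\|_F\ge c\Big(\Big|\Big(\beta-\frac1{2(1-H)}\Big)\mathbf 1+d\Big|+\sqrt n\Big).$$
In Model K, choose $\beta=0$. In Model U, choose $\beta=-\operatorname{tr}B/(2n)$ and use $d\perp\mathbf 1$. Together with (9), this gives
$$c\le\alpha\le C.\tag{13}$$

## 5. Tails of the likelihood

The prior charges all of $(0,1)$, so we need a bound near the endpoints. A crude one suffices.

**Lemma 9.** For $h\in(0,1)$ and $b=\min(h,1-h)$, we have $I(h)^{1/2}\le C\nu^6b^{-3}$.

*Proof.* Let $\Xi(h)$ be the correlation matrix of the increments, so that $\|\Xi\|\le n$. By (F1) and Cauchy–Schwarz, its entries extend holomorphically to $0<\operatorname{Re}h'<1$, with modulus at most $|\kappa(h')|/\kappa(\operatorname{Re}h')$. This ratio is at most $C$ on $|h'-h|\le b/2$. Hence $\|\Xi'(h)\|\le Cn/b$.

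Fix a smooth function $\chi$ supported in $(0,1)$ with integral $1$. Put $\chi_j(t)=\chi((t-t_{j-1})/\Delta_j)$ and $s=1/2-h$. By scaling, $\|\chi_j\|_{-s}^2\le C\Delta_j^{2-2h}/h$. For $f=\sum_jv_j\Delta_j^{-h}1_{(t_{j-1},t_j]}$,
$$v_j^2\Delta_j^{2-2h}=\langle f,\chi_j\rangle^2\le\|f\|_s^2\|\chi_j\|_{-s}^2\le\frac{C\Delta_j^{2-2h}}{h\kappa(h)}\,v^\top\Xi v.$$
Therefore $\|\Xi^{-1}\|\le Cn/b^2$.

Since $\Sigma_{jk}=e^{(h-1/2)(d_j+d_k)}\Xi_{jk}$, we get
$$\|B\|\le\|\Xi^{-1}\|\big(2\max_j|d_j|\,\|\Xi\|+\|\Xi'\|\big)\le C\nu^5b^{-3}.$$
Finally, $I(h)\le n\|B\|^2$. ∎

Put $\mathcal J=[e^{-\nu^{1/3}},1-e^{-\nu^{1/3}}]$. For $n\ge n_0$, we have $\Theta'\subset[1/n,1-1/n]\subset\mathcal J$. The next proof follows the Hellinger method of Ibragimov and Has'minskii [IH].

**Lemma 10.** Let $r\ge1$. With probability at least $1-Ce^{-cr}-Ce^{-c\nu^{1/3}}$, both of the following hold:
$$L(z)\le e^{-\sqrt{|z|}}\quad\text{whenever }|z|\ge r\text{ and }h\in\mathcal J,\qquad\int_{h\notin\mathcal J}L\,dz\le e^{-\nu^{1/3}/2}.$$

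*Proof.* In Model K, $L$ is the likelihood ratio of $X$. In Model U, it is the likelihood ratio of $X/|X|$, whose density on the sphere is a fixed multiple of $(\det\Sigma)^{-1/2}(\theta^\top\Sigma^{-1}\theta)^{-n/2}$. Consequently,
$$\mathbb EL(z)=1,\qquad \mathbb E\big[L(z)\psi'(z)^2\big]\le I(h)/\nu^2.\tag{14}$$
For the second bound in Model U, note that the score under $h$ has the law of $\frac n2\theta^\top B_0\theta$, with $\theta$ uniform on the sphere. Its second moment is $\frac n{n+2}I(h)$.

The integral in the lemma has expectation $2\nu e^{-\nu^{1/3}}$, so Markov's inequality gives the second assertion.

For the first assertion, put $\rho(z)=\mathbb EL(z)^{1/2}$. We claim that
$$\rho(z)\le C\exp\Big(-\frac{c|z|}{\log(e/(1-h))}\Big).\tag{15}$$
The Hellinger affinity of two centred Gaussian laws is $\prod_k(\cosh y_k)^{-1/2}$. Here the $y_k$ are half the logarithms of the relative eigenvalues of the covariances, so $|y|=\mathsf d$. The function $t\mapsto\log\cosh\sqrt t$ is concave and vanishes at zero, so it is subadditive. The affinity is therefore at most $(\cosh\mathsf d)^{-1/2}\le\sqrt2e^{-\mathsf d/2}$.

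In Model K, take $\sigma=1$ in Proposition 8. Then $|\tau|\le C|u|\log(e/(1-h))$, and so
$$|z|\le|u|\sqrt n+|x|+|\tau|\sqrt n\le C\,\mathsf d\,\log(e/(1-h)).$$
This gives (15).

In Model U, let $p_{h,\sigma}$ be the Gaussian density evaluated at $X$. Then $L\le\sup_\sigma p_{h,\sigma}/p_{H,1}$. If $\hat\sigma$ attains the supremum, then
$$p_{h,\hat\sigma e^t}/p_{h,\hat\sigma}=\exp\big(-nt-\tfrac n2(e^{-2t}-1)\big)\ge c\qquad\text{for }|t|\le n^{-1/2}.$$
Thus $L^{1/2}\le C\sqrt n\int(p_{h,\sigma}/p_{H,1})^{1/2}\,d\sigma/\sigma$. Take expectations and use Proposition 8 with $d\perp\mathbf 1$:
$$\rho(z)\le C\sqrt n\int e^{-c\sqrt n|\tau|-c|z|}\,d\tau\le Ce^{-c|z|}.$$
This proves (15).

Now put $F(z)=e^{\sqrt{|z|}}L(z)^{3/4}$. By Cauchy–Schwarz and (14), for $|z|\ge1$,
$$\mathbb EF(z)+\mathbb E|F'(z)|\le Ce^{\sqrt{|z|}}\rho(z)^{1/2}\big(1+I(h)^{1/2}/\nu\big).$$
For $h\in\Theta'$, this is at most $Ce^{-c|z|}$, by (15) and by (9) applied with $\Theta'$ in place of $\Theta$. For $h\in\mathcal J\setminus\Theta'$, we have $\delta\nu\le|z|\le\nu$. Then (15) and Lemma 9 bound it by
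$$C\nu^5\exp\big(\nu^{1/2}+3\nu^{1/3}-c\nu^{2/3}\big)\le Ce^{-c'\nu^{2/3}}.$$

The set $\{z:|z|\ge r,\ h\in\mathcal J\}$ consists of at most two intervals. On each, $\sup F\le F(\pm r)+\int|F'|$. Hence the supremum of $F$ over this set has expectation at most $Ce^{-cr}+Ce^{-c\nu^{2/3}}$. By Markov's inequality, it is at most $1$ with the required probability. ∎

**Proof of Theorem 1.** The claims about $I(H)$ are (9) and (13).

Since $L(0)=1$, the event in Lemma 10 forces $\nu|\hat H-H|<r$. This gives the tail bound. The almost sure statement follows from Borel–Cantelli, with $r$ a large multiple of $\log n$.

Let $\mathcal Z=\int L(z)\varpi(H+z/\nu)\,dz$. Restricting the integral to $[-1,1]$ and using (10) gives $1/\mathcal Z=O_P(1)$. Posterior contraction now follows from Lemma 10. ∎

Lemma 10 and $\mathbb E\int_{|z|\le r}L\,dz\le2r$ also give $\mathcal Z=O_P(1)$.

## 6. The posterior expansion and Theorem 2

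Let $\varphi$ be the standard normal density, and put
$$\gamma=g'''(0)/\alpha^{3/2},\qquad \eta=\Lambda^{5/4}+\nu^{-1},\qquad r=\Lambda^{-1/40}.$$
By (5) and (13), $\|\gamma\|_{L^2}\le C\Lambda$.

**Proposition 11.** There is $\Lambda_0>0$ with the following property. If $\Lambda\le\Lambda_0$, there is an event of probability at least $1-C_q\Lambda^q$, for every $q$, on which
$$\nu(\hat H-H)=g'(0)/\alpha+O(r^2\Lambda^{2/3}),\qquad \hat J/\nu^2=\alpha+O(r\Lambda^{2/3}),\qquad|\gamma|\le Cr\Lambda.\tag{16}$$
On the same event, the posterior density $p$ of $x=\sqrt{\hat J}(h-\hat H)$ satisfies
$$\int(1+|x|)\,\big|p(x)-\varphi(x)(1+\gamma x^3/6)\big|\,dx\le C\eta.\tag{17}$$

*Proof.* By (F3) and Lemma 7, the following hold with the required probability:
$$|g'(0)|\le r,\qquad|g''(0)+\alpha|\le r\Lambda^{2/3},\qquad|g'''(0)|\le r\Lambda,$$
$$\sup_{|z|\le r^2}|g^{(4)}(z)|\le r\Lambda^{4/3},\qquad|Q(0)/n-1|\le r\Lambda.$$
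Intersect this event with that of Lemma 10 at threshold $r^2$. Since $\nu\ge1/\Lambda$, the probability bound is preserved.

On $|z|\le r^2$, integration and $r^3\Lambda^{4/3}\le\Lambda^{5/4}$ give
$$g'''=g'''(0)+O(\Lambda^{5/4}),\qquad g''=-\alpha+O(r\Lambda^{2/3}),\qquad g'=O(r^2),\qquad g=O(r^4).$$
In Model U, (4) and $1/n\le\Lambda^2$ give
$$\Phi'(g)=1+O(r\Lambda),\qquad\Phi''(g)=O(\Lambda^2),\qquad\Phi'''(g)=O(\Lambda^4).$$
By the chain rule, in both models and for $|z|\le r^2$,
$$\psi'(0)=g'(0)+O(r^2\Lambda),\qquad\psi''=-\alpha+O(r\Lambda^{2/3}),\qquad\psi'''=g'''(0)+O(\Lambda^{5/4}).$$

For small $\Lambda_0$, the function $\psi$ is therefore strictly concave on this window. It has an interior maximum at
$$\hat z=g'(0)/\alpha+O(r^2\Lambda^{2/3})=O(r).$$
Outside the window, $L<1$ for $h\in\mathcal J$. Hence $\hat H=H+\hat z/\nu$, and (16) follows.

On the window, Taylor's formula at $\hat z$ gives
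$$\psi(z)-\psi(\hat z)=-x^2/2+\gamma x^3/6+O(\Lambda^{5/4}|x|^3).$$
Here $|x|\le Cr^2$, so the last two terms are $O(r^7\Lambda)=O(1)$. Also $\gamma^2=O(\Lambda^{5/4})$ and $\varpi(h)/\varpi(\hat H)=1+O(|x|/\nu)$. Thus
$$\frac{L(z)\varpi(h)}{L(\hat z)\varpi(\hat H)}=e^{-x^2/2}\Big(1+\gamma x^3/6+O\big(\eta(1+x^6)\big)\Big).$$

Outside the window, $|x|\le C|z|$. Since $L(\hat z)\ge1$, Lemma 10 shows that the integral of the left side against $(1+|x|)\,dx$ over that region is $O(\Lambda^2)$. The same holds for $e^{-x^2/2}(1+|x|^3)$, because the window contains $|x|\le cr^2$. Normalising, and using $\int x^3\varphi=0$, gives (17). ∎

Since $\int|x|^3\varphi=2\sqrt{2/\pi}$, on this event
$$V=\frac{|\gamma|}{3\sqrt{2\pi}}+O(\eta).\tag{18}$$

**Proof of Theorem 2(a).** For $\Lambda>\Lambda_0$, both bounds are trivial. Otherwise they follow from (18), $\eta\le2\Lambda$, $\|\gamma\|_{L^2}\le C\Lambda$ and (F3). Borel–Cantelli gives the almost sure statement. ∎

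**Proof of Theorem 2(c).** By Lemma 7, $g'(0)=\sum_k\lambda_k(\xi_k^2-1)$ with independent standard normal $\xi_k$. Here $2\sum_k\lambda_k^2=\alpha\asymp1$ and $\max_k|\lambda_k|\le C\Lambda^{1/3}\to0$. Lyapunov's theorem gives $g'(0)/\sqrt\alpha\Rightarrow\mathcal N(0,1)$. The claims about $\hat H$ and $\hat J$ follow from (16).

By (17), the posterior mean and each fixed posterior quantile differ from those of $\mathcal N(\hat H,1/\hat J)$ by $o_P(1/\nu)$. This gives the remaining claims. ∎

**Proof of Theorem 2(b).** Condition (L) implies $V\to0$ in probability by (a), and $D\le V$. It remains to show that $D\to0$ in probability implies (L).

Suppose that $D\to0$ in probability, but that $\Lambda$ is bounded away from zero along a subsequence. We work along that subsequence.

By Lemma 6, $\max_kw_k\ge\sum w_k^3/\sum w_k^2\ge c\nu\Lambda$. Since $\nu\to\infty$, there is an index $k_*$ such that $|a_{k_*}|/\nu$ stays bounded away from zero. Apply (6) with $k=4$ and $p=2$. Since $\mathbb E\Omega_3/\nu^4\le C/\nu$, there is $c_1>0$ with
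$$-g^{(4)}(0)=8\nu^{-4}\langle A^2Y,N(H)A^2Y\rangle+o_P(1)\ge c_1Y_{k_*}^2+o_P(1).$$
The variable $Y_{k_*}$ is Gaussian with variance bounded below. So (10) gives $1/|\psi^{(4)}(0)|=O_P(1)$.

We also know that $\|\psi\|_{C^5[-1,1]}$, $\mathcal Z$ and $1/\mathcal Z$ are $O_P(1)$. We can therefore choose a constant $C_1$, and one outcome for each large $n$, such that $D\to0$ along these outcomes and
$$\|\psi\|_{C^5[-1,1]}+\mathcal Z+1/\mathcal Z+1/|\psi^{(4)}(0)|\le C_1.$$
By Arzelà–Ascoli, along a further subsequence $\mathcal Z$ converges and $\psi\to\psi_\infty$ in $C^4[-1,1]$, with $\psi_\infty^{(4)}(0)\ne0$. The posterior densities of $z$ then converge uniformly on $[-1,1]$ to $c_2e^{\psi_\infty}$, where $c_2>0$.

Since $D\to0$, some sequence of Gaussian densities converges to $c_2e^{\psi_\infty}$ in $L^1[-1,1]$, and a subsequence converges almost everywhere. The logarithms of these densities are quadratic polynomials, and convergence at three points forces their coefficients to converge. Thus $\psi_\infty$ is a polynomial of degree at most two. This contradicts $\psi_\infty^{(4)}(0)\ne0$. ∎

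## 7. Proof of Theorem 3

We may assume $\Lambda\le\Lambda_0$, since otherwise the two expectation formulas are trivial.

**The best Gaussian approximation.** Work on the event of Proposition 11, in the variable $x$. The posterior is within $O(r\Lambda)$ of $\mathcal N(0,1)$. So in the infimum defining $D$, we need only consider laws $\mathcal N(\mu,s^2)$ with $|\mu|+|s-1|=O(r\Lambda)$. Their densities equal
$$\varphi(x)\big(1+\mu x+(s-1)(x^2-1)\big)$$
up to an $L^1$ error $O(r^2\Lambda^2)=O(\eta)$.

By (17), we must therefore minimise $\int|x^3-ax-b(x^2-1)|\varphi(x)\,dx$. This expression is convex and even in $b$, so we may take $b=0$. It then equals
$$\sqrt{2/\pi}\int_0^\infty|2t-a|e^{-t}\,dt.$$
The minimum is $2\sqrt{2/\pi}\log2$, attained at $a=2\log2$. This corresponds to $\mu=\gamma a/6$ and $s=1$, which lie in the range considered. Hence
$$D=\frac{|\gamma|\log2}{3\sqrt{2\pi}}+O(\eta).\tag{19}$$

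**The size of $\gamma$.** Since $\sum_j\Delta_j\le1$, every $d_j$ is nonpositive, and Jensen's inequality gives $S_1/n\ge1+\log n$. The sequence $(S_p)$ is log-convex, so
$$S_{p-1}\le S_p/\log n\qquad(p\ge1).\tag{20}$$
In particular, $\nu^{-1}=\Lambda S_2/S_3\le\Lambda/\log n$. Hence $\eta\le\epsilon\Lambda$.

Write $R=R(H)$ and $Y=R^{1/2}\xi$, with $\xi$ standard Gaussian. By (6),
$$\nu^3g'''(0)=4\,\xi^\top\tilde A^3\xi+O(\Omega_2),\qquad \tilde A=R^{-1/2}AR^{1/2}=A+R^{-1/2}[A,R^{1/2}].$$
The matrix $E=[A,R^{1/2}]$ solves $R^{1/2}E+ER^{1/2}=[A,R]$. Therefore
$$E=\int_0^\infty e^{-tR^{1/2}}[A,R]\,e^{-tR^{1/2}}\,dt.$$
Proposition 5 gives $\|[A,R]\|\le C$ and $R\ge c$. Thus $\|\tilde A-A\|\le C$.

Let $\|\cdot\|_{\mathrm{tr}}$ denote the trace norm. Expanding the cube and using Hölder's inequality for Schatten norms, we get
$$|\operatorname{tr}A^3|\le\mathbb E|\xi^\top\tilde A^3\xi|\le\|\tilde A^3\|_{\mathrm{tr}}\le\operatorname{tr}|A|^3+CS_2.$$
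By Lemma 6 and $d_j\le0$, both ends equal $S_3+O(S_2)$. Also, $I(H)=2S_2+O(S_1)$ by (9). With (20), this gives
$$\mathbb E|\gamma|=\frac{4S_3+O(S_2)}{(2S_2+O(S_1))^{3/2}}=\sqrt2\,\Lambda\big(1+O(1/\log n)\big).$$
Now take expectations in (18) and (19). The exceptional event contributes $O(\Lambda^2)$ to each of $\mathbb EV$, $\mathbb ED$ and $\mathbb E|\gamma|$, the last by Cauchy–Schwarz. This proves both expectation formulas.

**The regular grid.** Here $\Lambda=n^{-1/2}$ and $\nu=\sqrt n(1+\log n)$. By (7) and (9),
$$\mathbb E\gamma=-\sqrt{2/n}\,(1+o(1)),\qquad\operatorname{Var}\gamma=O(n^{-2}).$$
By (F3) and Borel–Cantelli, $\sqrt n\,\gamma\to-\sqrt2$ almost surely. Almost surely, the event of Proposition 11 also holds for all large $n$. Since $\eta=o(n^{-1/2})$, equations (18) and (19) give the limits of $\sqrt n\,V$ and $\sqrt n\,D$.

Finally, (9) and (16) give $\hat J\sim2n\log^2n$, and Theorem 1 gives $\hat H-H=O(n^{-1/2})$ almost surely. ∎
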